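\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Propagating Terraces in Nonlocal Dispersal Equations]{Convergence to Propagating Terraces in Nonlocal Dispersal Equations with General Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on step-like solutions of $u_t=k*u-u+f(u)$, where $k$ is thin-tailed and possibly asymmetric, and $f$ satisfies no sign, concavity or nondegeneracy condition. First, we construct a terrace of traveling waves and determine the spreading speeds of the level sets. Second, we show that the fronts have bounded width. Third, we prove convergence in shape. For monotone data, every front whose speed differs from zero and from the mean of $k$ converges to its traveling wave. Zero speeds and nonmonotone data are allowed if $f'<1$, and the mean is allowed if, for example, $f$ is analytic. This gives a nonlocal counterpart of the terrace theorems of Ducrot--Giletti--Matano and Pol\'a\v cik, whose zero-number arguments are not available here. As special cases, we obtain convergence to the minimal wave for monostable reactions without the Fisher-KPP condition, and the signs of the speeds for symmetric kernels.
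\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time shape of solutions of the nonlocal dispersal equation
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_t=k*u-u+f(u),&&t>0,~x\in\R,\\
&u(0,x)=u_0(x),&&x\in\R.
\end{aligned}
\right.
\end{equation}
The initial datum is \emph{step-like}: it is a Borel function with values in $[0,1]$, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. On the reaction we assume only that
\begin{itemize}
\item[(H)] $f\in C^1([0,1])$ and $f(0)=f(1)=0$; if $a\in\{0,1\}$ and $f'(a)>0$, then $f(s)=f'(a)(s-a)+O(|s-a|^{1+\alpha})$ for some $\alpha>0$.
\end{itemize}
Thus $f$ may change sign infinitely often and may have degenerate zeros. The kernel $k$ is a bounded continuous probability density. We write
\[
M(\lambda)=\int_\R k(x)e^{\lambda x}dx,\qquad m=\int_\R xk(x)dx,
\]
and require that
\begin{itemize}
\item[(K1)] the set $\{M<+\infty\}$ is an open interval $(\lambda^-,\lambda^+)$ containing $0$;
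\item[(K2)] $k$ is positive somewhere on each of the two half-lines.
\end{itemize}
Compactly supported, normal and Laplace kernels satisfy (K1). A \emph{wave} of speed $c$ from $q$ to $p$ is a nonincreasing function $\phi$ such that $\phi(x-ct)$ is a solution and $\phi(-\infty)=q>p=\phi(+\infty)$.

For the reaction-diffusion equation
\begin{equation}\label{local}
u_t=u_{xx}+f(u),
\end{equation}
Kolmogorov, Petrovsky and Piskunov \cite{KPP} proved in 1937 that, for the reactions now named after them, a step converges in shape to the slowest wave. Fife and McLeod \cite{FM} treated bistable reactions and found that, with more zeros, a step may split into a stack of waves. Such a stack is called a \emph{propagating terrace}. Ducrot, Giletti and Matano \cite{DGM} and Pol\'a\v cik \cite{Pol} showed that convergence to a terrace is the general behavior of \eqref{local}. Their proofs rest on the fact that the number of intersections of two solutions cannot increase. This fails for \eqref{main}, because individuals can jump over an intersection.

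For \eqref{main}, monostable waves were constructed by Coville, D\'avila and Mart\'inez \cite{CDM} and Yagisita \cite{Yag}, and spreading speeds are covered by the theory of Weinberger \cite{Wei}. Under the Fisher-KPP condition $0<f(s)\le f'(0)s$ on $(0,1)$, the rightward speed is
\begin{equation}\label{cr}
c_r^*=\inf_{0<\lambda<\lambda^+}\lambda^{-1}\big[M(\lambda)-1+f'(0)\big].
\end{equation}
Xu, Li and Ruan \cite{XLR}, whose work is our starting point, gave a proof of this by compactly supported lower solutions and determined the sign of $c_r^*$ from the asymmetry of $k$. Convergence in shape is known for bistable reactions, see Bates et al. \cite{BFRW} and Chen \cite{Chen}. For the position and shape of Fisher-KPP fronts we refer to Graham \cite{Gra}, Roquejoffre \cite{Roq} and, on the lattice, Besse et al. \cite{BFRZ}. For parabolic problems there are also methods that avoid intersection numbers. Giletti and Rossi \cite{GR} constructed terraces under a multistability assumption, and Avery and Scheel \cite{AS} proved the selection of linearly determined fronts under spectral assumptions. To our knowledge, no convergence theorem for \eqref{main} covers general reactions, or even general monostable ones.

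We prove such a theorem in three stages, which we now describe.

First, we construct the terrace and find the spreading speeds (Theorem \ref{terrace}). The construction is organized around the mean $m$. There are zeros $p_*\le q_*$ of $f$ such that $(0,p_*)$ is filled by a sequence of waves faster than $m$, $(q_*,1)$ is filled by a sequence of waves slower than $m$, and the levels between $p_*$ and $q_*$ move at speed $m$. The middle interval is also filled by waves if
\begin{itemize}
\item[(F)] $f$ has finitely many zeros and is strictly monotone on small one-sided neighborhoods of each of them.
\end{itemize}
This condition holds when the zeros are simple, and when $f\not\equiv0$ is analytic on $[0,1]$.

Second, we bound the width of each front (Proposition \ref{width}). The hardest case is a front that invades an unstable state at the speed $c_r^*$. Without the Fisher-KPP condition, the linearized equation does not provide an upper solution. We control the tail instead by an entrance decomposition and the ballot estimates for random walks.

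Third, we prove convergence in shape (Theorem \ref{conv}). We call a speed $c$ \emph{regular} if $c\ne0$, or if $f'<1$ on $[0,1]$. For every $f$ satisfying (H), a nonincreasing step-like solution converges to each wave of the terrace that has a regular speed. In particular, under (F) and $f'<1$ there are zeros $0=p_0<\dots<p_n=1$ and waves $\phi_i$ from $p_i$ to $p_{i-1}$, of speeds $c_1\ge\dots\ge c_n$, such that every step-like solution satisfies
\begin{equation}\label{unif}
\sup_{x\in\R}\Big|u(t,x)-\sum_{i=1}^n\big[\phi_i(x-X^i(t))-p_{i-1}\big]\Big|\to0\quad\text{as }t\to+\infty,
\end{equation}
where $X^i(t)/t\to c_i$ and $X^i(t)-X^{i+1}(t)\to+\infty$. Equal speeds and degenerate zeros are allowed, and no spectral assumption is made.

\begin{remark}\rm
Stationary waves may be discontinuous when $s-f(s)$ is not monotone \cite{BFRW}, which is why we restrict convergence to regular speeds. Without (F), we obtain the speed of the levels in $(p_*,q_*)$ but not their limiting shape. We do not treat compactly supported data or the size of $X^i(t)-c_it$.
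\end{remark}

Sections 2, 3 and 4 carry out the three stages. Section 5 applies the results to monostable and ignition reactions and to symmetric kernels.

\section{The terrace and the spreading speeds}

In this section we construct the waves of the terrace and show that they give the speeds of the level sets. Conditions (H), (K1) and (K2) are assumed throughout the paper.

We begin with some notation. Solutions take values in $[0,1]$, and \emph{monotone} means nonincreasing in $x$. The solution with initial datum $g$ is $Q_tg$. We set $L=\max|f'|$, $\D g=k*g-g$, $P_t=e^{t\D}$ and
\[
X_\theta(t)=\sup\{x\mid u(t,x)\ge\theta\}.
\]
Then $P_tg(x)=\E g(x-S_t)$, where $S_t$ is the compound Poisson process with rate $1$ and jump density $k$. By (K2), some convolution power of $k$ is positive near $0$. Hence, for $g\ge0$ and $t,R>0$,
\begin{equation}\label{P}
P_te^{-\lambda x}=e^{-\lambda x+(M(\lambda)-1)t},\qquad P_tg(x)\ge\kappa(t,R)\int_{x-R}^{x+R}g,\quad\text{with }\kappa(t,R)>0.
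\end{equation}
The \emph{reflection} $u\mapsto1-u(t,-x)$ replaces $k(x)$ and $f(s)$ by $k(-x)$ and $-f(1-s)$. It preserves our hypotheses and changes the signs of $m$ and of all speeds.

\begin{lemma}[Comparison estimates]\label{comp}
Let $N^+$ be bounded, and let $N_t\le\D N+aN$ wherever $N>0$, where $a$ is a constant.
\begin{itemize}
\item[(i)] We have $N^+(t)\le e^{a(t-s)}P_{t-s}N^+(s)$ for $t\ge s$.
\item[(ii)] If $N\le e^{-\lambda(x-ct)+o(|t|)}$ as $t\to-\infty$, uniformly in $x$, and $M(\lambda)-1+a<c\lambda$, then $N\le0$.
\item[(iii)] If $u,v$ are solutions and $u(s)-v(s)\ge g_1-g_2$ with bounded $g_1,g_2\ge0$, then
\[
u(s+t)-v(s+t)\ge e^{-Lt}P_tg_1-e^{Lt}P_tg_2\quad\text{for }t\ge0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $(N^+)_t\le k*N^++(a-1)N^+$. Integration and iteration give (i). Letting $s\to-\infty$ in (i) gives (ii). For (iii), $w=u-v$ solves a linear equation $w_t=\D w+b(t,x)w$ with $|b|\le L$, whose positive propagator lies between $e^{-Lt}P_t$ and $e^{Lt}P_t$.
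\end{proof}

In particular $Q_t$ preserves order and monotonicity. If $u(0,x)\ge b$ for $x<0$, and $\zeta'=f(\zeta)$ with $\zeta(0)=b$, then
\begin{equation}\label{ode}
u(t,x)\ge\zeta(t)-e^{Lt}P_t\one_{[0,\infty)}(x),
\end{equation}
and the last term tends to $0$ as $x\to-\infty$, locally uniformly in $t$. For a monotone solution, the limits $u(t,\pm\infty)$ solve $\zeta'=f(\zeta)$. Since $|u_t|\le1+L$, Helly's theorem shows that any sequence of monotone solutions has a subsequence converging to a solution, for every $x$ and locally uniformly in $t$. Limits of monotone solutions are always taken in this sense.

\begin{lemma}\label{wave}
Let $\phi$ be a wave of speed $c$ from $q$ to $p$. Then $f(p)=f(q)=0$, and the following hold.
\begin{itemize}
\item[(i)] For every $R$, $-\phi'\ge\kappa_R>0$ on $[-R,R]$ in the sense of measures. If $c$ is regular, then $\phi\in C^1$ and $\phi'$ is bounded.
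\item[(ii)] If $c\ge m$, then $f$ takes positive values at points below $q$ arbitrarily close to $q$, so $f'(q)\le0$. If $c\le m$, then $f$ takes negative values at points above $p$ arbitrarily close to $p$.
\item[(iii)] If $c>m$, then $f>0$ on some interval $[q-\eta,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The end states are constant solutions of $\zeta'=f(\zeta)$. The lower bound in (i) follows from Lemma \ref{comp}(iii) and \eqref{P}, applied to $\phi(x-ct)-\phi(x+h-ct)$ with $h>0$ small. The regularity follows from $-c\phi'=\D\phi+f(\phi)$ if $c\ne0$, and from $\phi-f(\phi)=k*\phi$ if $c=0$ and $f'<1$.

Define $\Gamma(x)=\int k(y)\int_{x-y}^x[\phi(z)-\phi(x)]\,dz\,dy$. Then $\Gamma>0$ and $\Gamma(\pm\infty)=0$. Integrating the equation gives
\[
\int_{x_1}^{x_2}f(\phi)\,dx=(c-m)\big[\phi(x_1)-\phi(x_2)\big]+\Gamma(x_2)-\Gamma(x_1).
\]
Letting $x_1\to-\infty$ or $x_2\to+\infty$ proves (ii).

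If $c>m$, choose $\lambda,a>0$ with $M(\lambda)-1+a<c\lambda$, and $\eta<q-p$ with $f'\le a$ on $[q-\eta,q]$. If $f(b)\le0$ for some $b\in[q-\eta,q)$, then Lemma \ref{comp}(ii) applies to $N=\phi(x-ct)-b$ and gives $\phi\le b$, which is false.
\end{proof}

For a zero $p$ of $f$, put
\[
\Lambda_p(\lambda)=M(\lambda)-1+\max\{f'(p),0\}.
\]
Note that $\Lambda_p(\lambda)>m\lambda$ for $\lambda>0$. Suppose that $f'(0)>0$. By (K1) and (K2), the infimum in \eqref{cr} is attained at a point $\lambda^*\in(0,\lambda^+)$, and $c_r^*=M'(\lambda^*)>m$. The convex function $I(v)=\sup_\lambda[\lambda v-M(\lambda)+1]$ is strictly increasing for $v>m$, with $I(c_r^*)=f'(0)$ and $I'(c_r^*)=\lambda^*$. In this case we fix $\eta_0>0$ such that $f>0$ on $(0,\eta_0]$.

\begin{lemma}\label{lin}
Suppose that $f'(0)>0$. The following hold for all monotone solutions $u$.
\begin{itemize}
\item[(i)] For $v>m$ and $\epsilon>0$ there are $T,\eta_1>0$ such that
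\[
u(t+T,x+vT)\ge e^{(I(c_r^*)-I(v)-\epsilon)T}\min\{u(t,x),\eta_1\}.
\]
\item[(ii)] For $c'<c_r^*$ there are $\kappa,s_0>0$ such that $s\ge s_0$ and $u(t,x)\ge e^{-\kappa s}$ imply $u(t+s,x+c's)>\eta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Cram\'er's theorem, $\PP(S_T>vT)\ge e^{-(I(v)+\epsilon/2)T}$ for some $T$. For small $b$ we have $Q_T[b\one_{x<0}]\ge be^{(f'(0)-\epsilon/2)T}P_T\one_{x<0}$. This proves (i).

For (ii), take $\max\{m,c'\}<v<c_r^*$ and $\epsilon$ with $2\kappa=I(c_r^*)-I(v)-\epsilon>0$. We may assume $\eta_1\le\eta_0$. By \eqref{ode}, there are $s_1$ and $R$ such that $Q_r[\eta_1\one_{x<0}](-R)>\eta_0$ for $r\in[s_1,s_1+T]$. Let $n=\lfloor(s-s_1)/T\rfloor$. For large $s$, iterating (i) gives $u(t+nT,x+vnT)\ge\eta_1$, and $vnT-R\ge c's$.
\end{proof}

Three kinds of waves will occur. A wave of speed $c$ from $q$ to $p$ is called
\begin{itemize}
\item \emph{steep}, with exponent $\lambda>0$, if $\Lambda_p(\lambda)<c\lambda$ and $\phi\le p+Ce^{-\lambda x}$;
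\item \emph{pulled}, if $p=0$, $f'(0)>0$ and $c=c_r^*$;
\item \emph{neutral}, if $c=m$ and $f$ is strictly decreasing on $[p,p+\eta]$ and $[q-\eta,q]$ for some $\eta>0$.
\end{itemize}
Steep and pulled waves have $c>m$. The next lemma turns these waves into lower solutions. The correction terms are of the type used by Fife and McLeod \cite{FM} and Rothe \cite{Rothe}.

\begin{lemma}[Lower solutions]\label{lower}
Let $\phi$ be steep, pulled or neutral. There is $b_0\in(p,q)$, with $f>0$ on $[b_0,q)$, for which the following holds. Let $U\ge p$ be a monotone solution on $t\ge0$ with $U(0,-\infty)\ge b_0$. If $\phi$ is pulled, assume also that $\inf U>p$. Then
\begin{equation}\label{inv}
\liminf_{t\to+\infty}U(t,c't)\ge q
\end{equation}
for every $c'<c$. If $\inf U>p$ and $c$ is regular, then \eqref{inv} also holds for some $c'>c$.
\end{lemma}

\begin{proof}
\emph{Step 1} (\emph{construction}). If $\phi$ is steep, take $\lambda$ slightly smaller than its exponent, so that $\Lambda_p(\lambda)<c\lambda$ and $\phi-p=o(e^{-\lambda x})$ at $+\infty$. Take $\lambda=\lambda^*$ if $\phi$ is pulled and $\lambda=0$ if it is neutral. Put $A=c\lambda-M(\lambda)+1$.

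By Lemma \ref{wave} we can choose small $\eta,\beta>0$ such that $f>0$ on $[q-\eta,q)$ and the following hold. In the first two cases $f'\le A-2\beta$ on $[q-\eta,q]$, and in the steep case also on $[p,p+\eta]$. In the neutral case $f$ is strictly decreasing on both intervals. Set $b_0=q-\eta$. Choose $R\ge1$ with $\phi(1-R)\ge q-\eta/4$ and $\phi(R)\le p+\eta$. If $\inf U>p$, require also that $\phi(R)<\inf U$.

For $|\gamma|\le1$, $|\gamma|\lambda\le\beta$ and $0<\delta e^{\lambda R}\le\eta/4$, define
\[
\psi=\phi(z)-\delta e^{-\lambda z},\qquad z=x-(c+\gamma)t.
\]
Then $\sup\psi<q$, and $\psi\le\inf U$ for large $z$. Since $\lim_{t\to\infty}U(t,-\infty)\ge q$, we may translate $U$ in time and space so that $U\ge\psi$ for $t\in[0,1]$. Where $\psi>p$, we have
\[
\mathcal R:=\psi_t-\D\psi-f(\psi)=\gamma|\phi'|+f(\phi)-f(\psi)-(A+\gamma\lambda)\delta e^{-\lambda z}.
\]
Consequently, with $C$ independent of $\delta,\gamma$ and with $d_\delta>0$ independent of $\gamma$,
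\begin{equation}\label{res}
\mathcal R\le\gamma|\phi'|+
\begin{cases}
-d_\delta&\text{if }z\le-R\text{ and }\psi\ge q-\eta,\\
C\delta&\text{if }|z|\le R,\\
0&\text{if }z\ge R\text{ and $\phi$ is steep or neutral.}
\end{cases}
\end{equation}

\emph{Step 2} (\emph{comparison}). Suppose that $U\ge\psi$ up to a time $s\ge1$. By monotonicity, $U\ge q-\eta/2$ for $z\le1-R$ at time $s$. Hence $U\ge q-\eta$ for $z\le-R$ and $t\in[s,s+\tau]$, where $\tau\in(0,1]$ does not depend on $s$. We shall choose $\gamma$ and $\delta$ so that $\mathcal R\le0$ on $\{\psi>U\}$ during this time interval. Lemma \ref{comp}(i) then gives $U\ge\psi$ up to time $s+\tau$, and so for all times. By \eqref{ode}, this yields \eqref{inv} for all $c'<c+\gamma$.

For the first assertion, take any small $\gamma<0$ and then $\delta$ with $C\delta\le|\gamma|\kappa_R$. Now \eqref{res} gives the claim, since in the pulled case $\psi<U$ for $z\ge R$. If $\phi$ is an irregular stationary wave, the singular part of $\psi_t$ is nonpositive and does not affect the comparison.

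For the second assertion, let $d=\inf U-\phi(R)>0$ and $t\in[s,s+\tau]$. At time $t-1$ we have
\[
U-\phi(z)\ge d\one_{[R,R+1]}(z)-\min\{1,\delta e^{-\lambda z}\}.
\]
Compare $U$ with the exact wave over one unit of time. By Lemma \ref{comp}(iii) and \eqref{P}, at time $t$,
\[
U\ge\phi(z+\gamma)+\kappa'-C'\delta\quad\text{for }|z|\le R,
\]
where $\kappa',C'>0$ do not depend on $\delta$ or $\gamma$. Fix $\delta$ with $C'\delta\le\kappa'/2$, and then $\gamma>0$ with $\gamma\|\phi'\|_\infty\le\min\{\kappa'/2,d_\delta\}$. The set $\{\psi>U\}$ then lies in $\{z<-R\}$, and $\mathcal R\le0$ on it.
\end{proof}

We say that a level $b$ is \emph{$c$-persistent} if $f(b)>0$ and, for every $c'<c$, $Q_t[b\one_{x<0}](c't)\ge b$ for all large $t$. By Lemma \ref{lin}(ii), $\eta_0$ is $c_r^*$-persistent when $f'(0)>0$.

\begin{lemma}\label{glue}
Let $\phi$ and $b_0$ be as in Lemma \ref{lower}. Suppose that $p=0$, or that $p$ is a limit from below of $c$-persistent levels. Then every $b\in[b_0,q)$ is $c$-persistent.
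\end{lemma}

\begin{proof}
Let $r=p$ if $\phi$ is steep or neutral. If it is pulled, let $r\in(0,b_0)$ be a small $c$-persistent level. Fix $c'<c$. Since $f(r)\ge0$, Lemma \ref{lower} gives $T>0$ such that
\begin{equation}\label{block}
Q_T[b\one_{x<0}+r\one_{x\ge0}](c'T)>b.
\end{equation}
Let $u=Q_t[b\one_{x<0}]$. If $r=0$, iteration gives $u(nT,c'nT)\ge b$ for all $n\ge1$.

If $r>0$, then by Lemma \ref{comp}(iii) inequality \eqref{block} remains true with $r\one_{x\ge0}$ replaced by $b'\one_{[0,\ell)}$, for some $c$-persistent $b'\le r$ and all large $\ell$. Choose $n_0\ge1$ with $u(nT,c'nT)\ge b'$ for $n\ge n_0$, and then $\ell$ so large that $u(n_0T,c'n_0T-\ell)\ge b$. By induction, $u(nT,c'nT-\ell)\ge b$ for all $n\ge n_0$. In both cases the conclusion follows from \eqref{ode}, since $c'<c$ is arbitrary.
\end{proof}

We now construct waves. For a zero $p<1$ and $\lambda\in(0,\lambda^+)$, define
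\[
h(x)=\min\{1,p+e^{-\lambda x}\},\qquad Y[g]=\inf\{y\mid g\le h(\cdot-y)\}.
\]
By comparison,
\begin{equation}\label{sub}
Y[Q_tg]\le Y[g]+Y[Q_th].
\end{equation}
Thus $Y[Q_th]$ is subadditive in $t$. Also $|Y[Q_th]|\le Ct$ by Lemma \ref{comp}(iii). Hence the finite limit
\[
\sigma_p(\lambda)=\lim_{t\to+\infty}t^{-1}Y[Q_th]
\]
exists. We call $p$ \emph{pushing} if $\sigma_p(\lambda)>\Lambda_p(\lambda)/\lambda$ for some $\lambda$. In that case we fix such a $\lambda$ and set $c(p)=\sigma_p(\lambda)>m$. Otherwise we set $c(p)=\inf_{\lambda>0}\Lambda_p(\lambda)/\lambda$, which equals $m$ if $f'(p)\le0$. In both cases $\inf_\lambda\sigma_p(\lambda)\le c(p)$. Therefore
\begin{equation}\label{upper}
\limsup_{t\to+\infty}X_\theta(t)/t\le c(p)\quad\text{if }\theta>p\text{ and }u_0\le p\text{ near }+\infty.
\end{equation}

If $p$ is pushing, choose $\eta_p>0$ and $c_0<c(p)$ with $M(\lambda)-1+f'\le c_0\lambda$ on $[p,p+\eta_p]$. Applying Lemma \ref{comp}(i) to $u-p-e^{-\lambda(x-y-c_0(t-t_0))}$, we obtain
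\begin{equation}\label{slow}
\begin{gathered}
Y[u(t_0)]\le y\quad\text{and}\quad u\le p+\eta_p\ \text{ for }t\in[t_0,t_1],\ x\ge y+c_0(t-t_0)\\
\Longrightarrow\quad Y[u(t_1)]\le y+c_0(t_1-t_0).
\end{gathered}
\end{equation}

\begin{lemma}[Existence of waves]\label{exist}
Let $p<1$ be a zero of $f$ and $c=c(p)$.
\begin{itemize}
\item[(i)] If $p$ is pushing, there is a steep wave of speed $c$ with lower end $p$ and with the exponent $\lambda$ fixed above.
\item[(ii)] Suppose that $\theta>p$, $f(\theta)\ne0$, and $\liminf X_\theta(t)/t\ge c$ for $u_0=\one_{x<0}$. Then there is a wave of speed $c$ with $p\le\phi(+\infty)<\theta<\phi(-\infty)$.
\end{itemize}
In both cases the upper end $q$ of this wave satisfies $q=1$ or $c(q)\le c$.
\end{lemma}

\begin{proof}
\emph{Step 1} (\emph{upper solutions}). Let $c'>\sigma_p(\lambda)$ and choose $T$ with $Y[Q_Th]<c'T$. For $\rho>0$, set
\[
\bar v(t,x)=\min\big\{1,\,Q_th(x)+\rho e^{-\lambda x+(M(\lambda)-1+L)t}\big\}.
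\]
Then $Q_s\bar v(t)\le\bar v(t+s)$. For small $\rho$ we have $\bar v(T,\cdot+c'T)\le h\le\bar v(0)$. Put $g=\inf_{0\le t\le T}\bar v(t,\cdot+c't)$. This function lies between two translates of $h$. For every $t$, the function $Q_sg(\cdot+c's)$ lies below $\bar v(t',\cdot+c't')$, where $t'$ is $t+s$ reduced modulo $T$. Thus $Q_sg(\cdot+c's)\le g$, and so $Q_tg(\cdot+c't)$ is nonincreasing in $t$.

\emph{Step 2} (\emph{passage to the limit}). Apply Step 1 with $c'=c+n^{-2}$. In case (i) we use the fixed $\lambda$, and in case (ii) we choose $\lambda$ depending on $n$. Denote the resulting solution in the moving frame by $V_n(t,x)$. Define its position as $Y[V_n(t)]$ in case (i), and as the position of the level $\theta$ in case (ii).

The position is nonincreasing in $t$ and is at least $-n^{-2}t-o(t)$. It therefore decreases by at most $2/n$ on some time interval of length $n$. After a translation, it lies in $[-2/n,0]$ for $t\in[0,n]$. Pass to the limit in the original frame and take the version $U$ that is right-continuous in $x$, which is again a solution. Then $U(t,x+ct)$ is nonincreasing in $t$. Its limit $\phi(x)\ge p$ gives a solution $\phi(x-ct)$.

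In case (ii), $\phi\ge\theta$ for $x<0$ and $\phi\le\theta$ for $x>0$. Since $f(\theta)\ne0$, $\phi$ is the required wave. In case (i), $\phi\le h$. If $\phi\equiv p$, then for any $R$ there is $t_0$ such that $V_n\le p+\eta_p$ for $t\ge t_0$, $x\ge-R$ and large $n$. For large $R$, \eqref{slow} then gives $Y[V_n(t_0+1)]\le c_0-c<-2/n$, a contradiction. Hence $\phi$ is a steep wave.

\emph{Step 3} (\emph{the next speed}). Suppose that $q<1$ and $c(q)>c$. Since $c\ge m$, we have $f'(q)\le0$, so $q$ is pushing. By (i) there is a steep wave of speed $c(q)$ from some $q'$ to $q$. Let $b_0\in(q,q')$ be its level from Lemma \ref{lower}.

Along a subsequence, and at suitable times, $V_n$ is uniformly close to $q$ on intervals whose lengths tend to infinity. Center these solutions at those times and at the position of the level $b_0$, which exists because $V_n(t,-\infty)=1$. The limit $W$ satisfies $W\ge q$ and $W(0,x)\ge b_0$ for $x<0$. By the monotonicity in time, $W(t,x)\le b_0$ for $x>ct$ and $t\ge0$. This contradicts Lemma \ref{lower}.
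\end{proof}

We can now state the main result of this section.

\begin{theorem}[Terrace and spreading speeds]\label{terrace}
There are zeros $p_*\le q_*$ of $f$ with the following properties.
\begin{itemize}
\item[(i)] There is an empty, finite or infinite sequence of waves $\phi_i$ from $p_i$ to $p_{i-1}$, with $0=p_0<p_1<\cdots$, $\sup p_i=p_*$ and speeds $c_1\ge c_2\ge\cdots>m$. They are steep, except that $\phi_1$ may be pulled. If the sequence is infinite, then $c_i\to m$.
\item[(ii)] The reflected statement holds on $[q_*,1]$, with speeds less than $m$.
\item[(iii)] Under {\rm(F)}, $[p_*,q_*]$ is a point or is filled by finitely many consecutive neutral waves.
\end{itemize}
These waves form the \emph{terrace}. Let $u$ be step-like. If $\theta$ lies strictly between the ends of a wave of the terrace, then $X_\theta(t)/t$ tends to the speed of that wave. If $p_*<\theta<q_*$, then $X_\theta(t)/t\to m$.
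\end{theorem}

\begin{proof}
\emph{Step 1} (\emph{waves faster than $m$}). Start with $p_0=0$, and continue as long as $p_{i-1}<1$ and $c_i:=c(p_{i-1})>m$. If $p_{i-1}$ is pushing, use Lemma \ref{exist}(i). Otherwise $f'(p_{i-1})>0$, so $i=1$ by Lemma \ref{wave}(ii), and Lemma \ref{exist}(ii) with $\theta=\eta_0$ gives a pulled wave. Let $p_i$ be the upper end of the wave obtained, and put $p_*=\sup p_i$.

The speeds are nonincreasing by Lemma \ref{exist}. By Lemma \ref{glue} and induction, all levels just below $p_i$ are $c_i$-persistent. Together with \eqref{upper}, this shows that $X_\theta(t)/t\to c_i$ for $\theta\in(p_{i-1},p_i)$.

\emph{Step 2} (\emph{infinite sequences}). If the sequence is infinite, then $f'(p_*)=0$, and so $a_i:=\max_{[p_{i-1},p_i]}f'\to0$. Suppose that $\lim c_i>m$. Then there are $\mu>0$ and $i\ge2$ with $M(\mu)-1+a_i<c_i\mu$. Consider
\[
N=\phi_i(x-c_it)-p_{i-1}-Ce^{-\mu(x-c_it)}.
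\]
For large $C$, it is positive only where $\phi_i$ is close to $p_{i-1}$. Lemma \ref{comp}(ii), with the exponent of $\phi_i$ and with $a\le a_i$ close to $f'(p_{i-1})$, gives $N\le0$. We can then apply the same lemma to $\phi_i(x-c_it)-p_{i-1}$, with $\mu$ and $a_i$, and obtain $\phi_i\equiv p_{i-1}$. This contradiction proves that $c_i\to m$.

Next suppose that $p_*<1$ is pushing, and let $m<c'<c(p_*)$. Then \eqref{block} holds with $r=p_*$ and some $b>p_*$. It therefore holds with $r=p_i$ for large $i$. Since $f(p_i)=0$, it can be iterated, and \eqref{upper} gives $c'\le c_{i+1}$. This is false for large $i$. Hence, whether or not the sequence is infinite,
\begin{equation}\label{pstar}
p_*=1\quad\text{or}\quad c(p_*)=m.
\end{equation}

\emph{Step 3} (\emph{the other levels}). Reflection gives $q_*$ and (ii). Levels below $p_*$ are faster than $m$ and levels above $q_*$ are slower, so $p_*\le q_*$. The levels in between have speed $m$, by \eqref{upper}, \eqref{pstar} and their reflections.

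Finally assume (F) and $p_*<q_*$. Apply Lemma \ref{exist}(ii) with $p=p_*$ and $\theta$ just above $p_*$. We get a wave of speed $m$ from some $q$ to $p_*$, which is neutral by Lemma \ref{wave}(ii). By Lemma \ref{glue} the levels just below $q$ are $m$-persistent, so $q\le q_*$. If $q<q_*$, then $c(q)=m$ and we repeat the argument. It ends at $q_*$ after finitely many steps.
\end{proof}

We shall use two facts from this construction. For a wave of the terrace with speed $c\ge m$, all levels just below its upper end are $c$-persistent. For a neutral wave, all levels just above its lower end have the reflected property, by Lemma \ref{glue} applied downward from $q_*$.

\section{The width of the fronts}

In this section $u$ is a monotone step-like solution. We first estimate its tail when $0$ is linearly unstable. We need the following ballot estimates; see A\"{\i}d\'ekon and Shi \cite[Appendix]{AiS}.

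\begin{lemma}[Ballot estimates]\label{ballot}
Let $Z_n$ be a centered random walk with finite positive variance, started at $z$ under $\PP_z$. There is $C$ such that, for $n\ge1$ and $z,b\ge0$,
\[
\begin{aligned}
&\PP_z\Big(\min_{j\le n}Z_j\ge0,~Z_n\in[b,b+1]\Big)\le C(1+z)(1+b)n^{-3/2},\\
&\PP_0\Big(\min_{j\le n}Z_j\ge0,~Z_n\le C\Big)\ge C^{-1}n^{-3/2}.
\end{aligned}
\]
\end{lemma}

\begin{lemma}\label{tail}
Suppose that $f'(0)>0$. For each $\lambda\in(0,\lambda^*)$ there is $C$ such that
\[
u(t,x)\le Ce^{-\lambda(x-X_{\eta_0}(t))}\quad\text{for all $x$ and all large $t$}.
\]
\end{lemma}

\begin{proof}
Put $x_0=X_{\eta_0}(t)+1$ and $c=c_r^*$. Since $\lambda$ is arbitrary, it suffices to prove $u(t,x_0+z)\le C(1+z)e^{-\lambda z}$ for $z\ge0$. By Lemma \ref{comp}(iii) and \eqref{ode}, we may take $t$ to be an integer. No constant below depends on $t$.

\emph{Step 1} (\emph{a region where $u$ is small}). Set
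\[
c'=M'(\lambda)\in(m,c),\qquad\rho=e^{\Lambda_0(\lambda)-c'\lambda}=e^{I(c)-I(c')}.
\]
By convexity, $1<\rho\le e^{\lambda^*(c-c')}$. Fix $\mu\in(\lambda^*,\lambda^+)$. Choose $c''\in(c',c)$ so close to $c$ that, with $n_y=\lceil y/(c''-c')\rceil$,
\begin{equation}\label{sum}
\sum_{y\ge0}e^{-\mu y}\rho^{n_y}<+\infty.
\end{equation}
Here and below $y$ is an integer. Define
\[
v_n(z)=u(t-n,x_0-c'n+z)\quad\text{for }0\le n\le t.
\]
Since $u(t,x_0)<\eta_0$, Lemma \ref{lin}(ii) gives $v_n\le Ce^{-\kappa n}$ on $[-y,\infty)$ for $n\ge n_y$. It also gives $x_0-c''t\to+\infty$. So for large $t$, $v_t$ vanishes on $[-y,\infty)$ whenever $n_y\le t$.

\emph{Step 2} (\emph{entrance decomposition}). We have $v_{n-1}(z)=Q_1v_n(z+c')$. For $n>n_y$, write $v_n=g_1+g_2$ with $g_1=v_n\one_{z\ge-y}$. By (H) and Lemma \ref{comp},
\[
e^{-\epsilon_n}\le\frac{Q_1g_1}{e^{f'(0)}P_1g_1}\le e^{\epsilon_n},\qquad e^{-L}P_1g_2\le Q_1v_n-Q_1g_1\le e^LP_1g_2,
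\]
where $\epsilon_n=Ce^{-\alpha\kappa n}$ is summable and $0/0$ is read as $1$.

Let $Z$ be the walk with steps $c'-S_1$, under the law of $S_1$ tilted by $e^{\lambda S_1}$. It is centered, and
\[
e^{f'(0)}P_1g(z+c')=\rho e^{-\lambda z}\,\E_z\big[e^{\lambda Z_1}g(Z_1)\big].
\]
Put $w_n(z)=\rho^ne^{\lambda z}v_n(z)$ and $\tau=\min\{j\ge1\mid Z_j<-y\}$. Iterating the decomposition gives, for $n_y\le t$ and $z\ge-y$,
\begin{equation}\label{ent}
C^{-1}w_{n_y}(z)\le\E_z\big[w_{n_y+\tau}(Z_\tau);\,n_y+\tau\le t\big]\le Cw_{n_y}(z),
\end{equation}
with $C$ independent of $y$ and $z$.

\emph{Step 3} (\emph{ballot estimates}). By \eqref{P} and Lemma \ref{ballot},
\[
\PP_{-y}(\tau=j,\,Z_j\ge-y-1)\ge C^{-1}j^{-3/2}.
\]
Take $z=-y$ in the second inequality of \eqref{ent}. Since $v_n$ is nonincreasing and at most $1$, we obtain $\sum_{j=1}^{t-n_y}j^{-3/2}\rho^jv_{n_y+j}(-y)\le C$. Bounding $v_n$ by $1$ for $n\le n_y$, we conclude that
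\begin{equation}\label{B}
B(y):=\sum_{n=1}^tn^{-3/2}\rho^nv_n(-y)\le C\rho^{n_y}\quad\text{for all }y\ge0.
\end{equation}

Now let $\tau$ be the exit time from $[0,\infty)$. A step of $Z$ is less than $-b$ with probability at most $Ce^{-(\mu-\lambda)b}$. Decomposing according to $Z_{n-1}$ and using Lemma \ref{ballot}, we get
\[
\PP_z\big(\tau=n,~Z_n\in[-y,1-y)\big)\le C(1+z)n^{-3/2}e^{-(\mu-\lambda)y}\quad\text{for }y\ge1.
\]
The first inequality of \eqref{ent}, for this exit time, now gives
\[
e^{\lambda z}v_0(z)\le C(1+z)\sum_{y\ge1}e^{-\mu y}B(y).
\]
The sum is bounded by \eqref{sum} and \eqref{B}.
\end{proof}

To bound the width, we compare an upper level of the front with a marker ahead of it. The use of an exponential envelope as a marker follows Zlato\v s \cite{Zla}.

\begin{proposition}[Bounded width]\label{width}
Let $\phi$ be a wave of the terrace, from $q$ to $p$, with regular speed $c\ge m$. Put $X=X_{(p+q)/2}$. Then the following hold.
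\begin{itemize}
\item[(i)] For each $\theta\in(p,q)$, $X_\theta(t)-X(t)$ is bounded as $t\to+\infty$.
\item[(ii)] For each $\epsilon>0$, $|X(t+s)-X(t)-cs|\le\epsilon s+C_\epsilon$ for $s\ge0$ and $t\ge t_\epsilon$.
\item[(iii)] If $\phi$ is steep with exponent $\lambda$, then $u(t,x)\le p+Ce^{-\lambda(x-X(t))}$ for large $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $b\in[b_0,q)$ close to $q$. Define $Y(t)=Y[u(t)]$ if $\phi$ is steep, and $Y(t)=X_{p+\eta}(t)$ with a small $\eta>0$ otherwise. For $s\ge1$ and $t\ge t_\epsilon$ we have
\begin{equation}\label{prog}
X_b(t+s)-X_b(t)\ge(c-\epsilon)s-C_\epsilon,\qquad Y(t+s)-Y(t)\le(c+\epsilon)s+C_\epsilon.
\end{equation}
The first inequality follows from persistence and \eqref{ode}. The second follows from \eqref{sub} in the steep case, and from reflected persistence in the neutral case. In the pulled case it follows from Lemma \ref{tail} and \eqref{sub}, because $\sigma_0(\lambda)\le\Lambda_0(\lambda)/\lambda\to c$ as $\lambda\uparrow\lambda^*$.

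We claim that $G=Y-X_b$ is bounded above for large $t$. By \eqref{prog}, $G(t+s)\le G(t)+Cs$ for $s\ge1$. So if the claim is false, there are integers $t_n\ge n$ with
\begin{equation}\label{G}
G(t_n)\ge n\quad\text{and}\quad G(t_n+j)\ge G(t_n)\ \text{ for }j=1,\dots,n.
\end{equation}
Indeed, otherwise every sufficiently large value of $G$ would be followed by a smaller one within a bounded time, and $G$ would be bounded.

Let $U$ be a limit of $u(t_n+\cdot,X_b(t_n)+\cdot)$ on $t\ge0$. Since $u(t_n,Y(t_n)-1)>p$, we have $U\ge p$. The function $\zeta(t)=U(t,+\infty)$ solves $\zeta'=f(\zeta)$, so it is monotone. There are two cases.

\emph{Case 1: $\inf\zeta>p$.} By the last assertion of Lemma \ref{lower}, there is $c'>c$ such that, for each large $j$, we have $X_b(t_n+j)-X_b(t_n)\ge c'j$ for all large $n$. With \eqref{prog}, this contradicts \eqref{G}.

\emph{Case 2: $\zeta(t)\to p$.} This cannot happen if $\phi$ is pulled, since then $\zeta(0)\ge\eta$ and $f(\eta)>0$. If $\phi$ is neutral, then $\zeta(j)<p+\eta$ for some $j$. Thus $G(t_n+j)$ is bounded above, contrary to \eqref{G}. If $\phi$ is steep, choose $j_0\ge1$ with $\zeta<p+\eta_p$ on $[j_0,\infty)$. For fixed $j>j_0$ and large $n$,
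\[
u\le p+\eta_p\quad\text{on }[t_n+j_0,t_n+j]\times[X_b(t_n)+R_j,\infty),
\]
where $R_j$ does not depend on $n$. Since $G(t_n)\to\infty$, \eqref{slow} gives $Y(t_n+j)-Y(t_n)\le c_0j+C$, with $C$ independent of $j$. As $c_0<c$, this contradicts \eqref{prog} and \eqref{G} for large $j$.

The claim is proved. Since $b$ can be taken arbitrarily close to $q$, and $\eta$ arbitrarily small, it gives (i) and (iii). Then (ii) follows from \eqref{prog}; for $s<1$, compare both times with $t+2$.
\end{proof}

\section{Convergence to the terrace}

In this section we classify the large-time limits of a solution. Fronts of equal speed could in principle remain close to each other, so we first treat them together.

Fix a regular speed $c\ge m$ of the terrace. Only finitely many of its waves have this speed, and we call their end states \emph{platforms}. A \emph{cluster} is a solution $U$ on $\R^2$ for which there are consecutive platforms $r_0<\dots<r_l$, $l\ge1$, and functions $X^1\ge\dots\ge X^l$ on $\R$ such that:
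\begin{itemize}
\item[(C1)] $r_0\le U\le r_l$, and for each $\eta>0$ there is $R$ such that, for all $i$ and $t$,
\[
U\ge r_i-\eta\ \text{ for }x\le X^i(t)-R,\qquad U\le r_{i-1}+\eta\ \text{ for }x\ge X^i(t)+R;
\]
\item[(C2)] for each $\epsilon>0$, $|X^i(t+s)-X^i(t)-cs|\le\epsilon|s|+C_\epsilon$ for all $i,t,s$;
\item[(C3)] with $z=x-X^1(t)$: if the wave from $r_1$ to $r_0$ is steep with exponent $\lambda$, then $U\le r_0+Ce^{-\lambda z}$; if it is pulled, then for each small $\epsilon>0$,
\[
C_\epsilon^{-1}e^{-(\lambda^*+\epsilon)z^+}\le U\le C_\epsilon e^{-(\lambda^*-\epsilon)z^+}.
\]
\end{itemize}
In the last case we call the cluster \emph{pulled}.

If $d=1-\max f'>0$, then the equation for $u(t,x+y)-u(t,x)$ gives, for every solution,
\begin{equation}\label{equi}
|u(t,x+y)-u(t,x)|\le e^{-dt}+d^{-1}\|k(\cdot+y)-k\|_{L^1}.
\end{equation}
In particular, clusters are uniformly continuous when $c=0$.

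\begin{lemma}\label{clus}
Let $\phi$ be a wave of the terrace with speed $c$. Then $\phi(x-ct)$ is a cluster. Moreover, let $u$ and $X$ be as in Proposition \ref{width}, and let $t_n\to+\infty$. Then every limit of $u(t_n+\cdot,X(t_n)+\cdot)$ is a cluster whose platforms include the ends of $\phi$.
\end{lemma}

\begin{proof}
For the wave, only (C3) in the pulled case needs proof. By Lemma \ref{lin}(i),
\[
\phi(z+(v-c)T)\ge e^{(I(c)-I(v)-\epsilon)T}\phi(z)\quad\text{for large }z.
\]
Iterate this with $v<c$ and with $v>c$. Letting $\epsilon\to0$ and then $v\to c$ gives both bounds, since $I'(c)=\lambda^*$.

For a limit $U$, pass to a subsequence along which the distances between the fronts of speed $c$ stay bounded or tend to infinity. Keep the fronts that stay at bounded distance from $X(t_n)$, and let $X^i$ be the positions of their middle levels in $U$. Levels with other speeds escape to infinity, by Theorem \ref{terrace}. Proposition \ref{width} and Lemma \ref{tail} now give all the properties except the lower bound in (C3).

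For that bound, take $v>c$ in Lemma \ref{lin}(i), with $\eta_1<r_1$. Iterate from time $t-nT$ and the point $X^1(t-nT)-R$, where $U\ge\eta_1$. By (C2), uniformly in $t$,
\[
U\big(t,X^1(t)+(v-c)nT-o(n)\big)\ge\eta_1e^{-(I(v)-I(c)+\epsilon)nT}.
\]
We conclude by monotonicity, choosing $v$ close to $c$ and then $\epsilon$ small.
\end{proof}

The rough bounds in (C3) determine the local shape of a pulled tail. The first part of the next lemma is a ratio limit theorem in the spirit of Stone \cite{Stone}. The second is a version of the classical asymptotics of Carr and Chmaj \cite{CC}.

\begin{lemma}\label{ratio}
Let $U$ be a pulled cluster. Then, as $z=x-X^1(t)\to+\infty$,
\begin{equation}\label{rat}
U(t+s,x+\xi)/U(t,x)\to e^{\lambda^*(cs-\xi)},
\end{equation}
uniformly in $t$ and locally uniformly in $(s,\xi)$. If $U=\Phi(x-ct)$, then $\Phi(z)\sim(Az+B)e^{-\lambda^*z}$ as $z\to+\infty$, for some $(A,B)\ne(0,0)$.
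\end{lemma}

\begin{proof}
\emph{Step 1} (\emph{linearization}). Fix $\lambda^*<\mu<\min\{\lambda^+,(1+\alpha)\lambda^*\}$. By (H) and (C3),
\begin{equation}\label{err}
|f(U)-f'(0)U|\le Ce^{-\mu(x-X^1(t))}\quad\text{on }\R^2.
\end{equation}
For $(t,x)$ with $z$ large, put
\[
\tau=\delta z,\qquad g=U(t-\tau,x+\cdot),\qquad V(s,\xi)=e^{f'(0)(\tau+s)}P_{\tau+s}g(\xi).
\]
For bounded $(s,\xi)$, Duhamel's formula, \eqref{err} and (C2) give
\[
|U(t+s,x+\xi)-V(s,\xi)|\le Ce^{C\tau-\mu z}.
\]
Fix $\delta>0$ with $C\delta<\mu-\lambda^*$. By (C3), $U(t+s,x+\xi)/V(s,\xi)\to1$ and $V=e^{-\lambda^*z+o(\tau)}$.

\emph{Step 2} (\emph{counting jumps}). Write $S=S_{\tau+s}$, and let $\widehat\PP$ have density $g(\xi-S)/\E g(\xi-S)$. For $\lambda<\lambda^*$ close to $\lambda^*$, (C2) and (C3) bound this density by
\[
\exp\big\{\lambda S-(\tau+s)(M(\lambda)-1)+(\epsilon_\lambda+o(1))\tau\big\},\qquad\epsilon_\lambda=\Lambda_0(\lambda)-c\lambda+\frac{\lambda^*-\lambda}{\delta}.
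\]
Note that $\epsilon_\lambda\to0$ as $\lambda\uparrow\lambda^*$.

Let $\nu$ be a function with $0\le\nu\le k$. Mark each jump $y$ independently with probability $\nu(y)/k(y)$, and let $N$ be the number of marked jumps up to time $\tau+s$. Expanding in the number of jumps gives
\[
\widehat\E N=(\tau+s)\,(\nu*V)(s,\xi)/V(s,\xi).
\]
By Jensen's inequality and the bound on the density, for $a\in\R$,
\[
a\,\widehat\E N\le\log\widehat\E e^{aN}\le(\epsilon_\lambda+o(1))\tau+(\tau+s)(e^a-1)\int e^{\lambda y}\nu(y)\,dy.
\]
Divide by $\tau$, and let $z\to\infty$, then $\lambda\uparrow\lambda^*$, and then $a\to0$ from either side. We obtain
\[
(\nu*V)/V\to\int e^{\lambda^*y}\nu(y)\,dy,
\]
uniformly in $\nu$ and for bounded $(s,\xi)$.

The choice $\nu=k$ gives $V_s/V\to\Lambda_0(\lambda^*)=\lambda^*c$. Next choose $\nu\not\equiv0$ such that $\nu(\cdot-y)\le k$ for all small $|y|$. Since $(\nu(\cdot-y)*V)(s,\xi)=(\nu*V)(s,\xi-y)$, we get $V(s,\xi-y)/V(s,\xi)\to e^{\lambda^*y}$. These two limits imply \eqref{rat}.

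\emph{Step 3} (\emph{waves}). Put $w=e^{\lambda^*z}\Phi$ and $\tilde k=e^{\lambda^*y}k$, so that $\int y\tilde k=c$. By \eqref{err},
\[
\int\tilde k(y)\big[w(z-y)-w(z)+yw'(z)\big]dy=O(e^{-(\mu-\lambda^*)z}).
\]
By Taylor's formula, the left side equals $(K*w)''$, where
\[
K(v)=\int_{y/v>1}|y-v|\,\tilde k(y)\,dy
\]
is nonnegative and decays exponentially. Hence $K*w=A'z+B'+O(e^{-(\mu-\lambda^*)z})$. By \eqref{rat} and (C3), $w(z-y)\le C_\epsilon e^{\epsilon|y|}w(z)$ for $z\ge0$ and all $y$. Dominated convergence then gives $K*w/w\to\int K>0$. Finally $(A',B')\ne(0,0)$, because $w=e^{o(z)}$.
\end{proof}

\begin{lemma}[Maximum principle]\label{max}
There is $\eta_*>0$ with the following property. Let $U,\widetilde U$ be clusters with $\inf\widetilde U\ge\inf U$. Suppose that, at each point where $U>\widetilde U$, both values are within $\eta_*$ of a single platform, and that this platform is not the lower end of a pulled wave. Then $U\le\widetilde U$.
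\end{lemma}

\begin{proof}
Let $N=U-\widetilde U$. Suppose first that $c>m$. If $U$ is not pulled, let $\lambda$ be the exponent in (C3). Otherwise take $\lambda<\lambda^*$ with $M(\lambda)-1<c\lambda$. By Lemma \ref{wave}(ii), $f'\le0$ at all platforms above $r_0=\inf U$. So for small $\eta_*$ we have $N_t\le\D N+aN$ on $\{N>0\}$, with $M(\lambda)-1+a<c\lambda$. Also $N\le U-r_0\le Ce^{-\lambda(x-X^1(t))}$. By (C2), Lemma \ref{comp}(ii) applies.

If $c=m$, then $f$ is decreasing near the platforms within $[p_*,q_*]$, so $N^+(t)\le P_\tau N^+(t-\tau)$ for $\tau>0$. By (C1), $N^+(t-\tau)\le\epsilon$ outside a bounded number of intervals, whose lengths depend only on $\epsilon$. Since $\sup_y\PP(S_\tau\in[y,y+1])\to0$ as $\tau\to\infty$, we get $N^+\le\epsilon$ for every $\epsilon>0$.
\end{proof}

We now apply the sliding method, in the space-time form used by Berestycki and Hamel \cite{BH}.

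\begin{proposition}[Rigidity]\label{rigid}
Every cluster is a translate of a single wave of the terrace.
\end{proposition}

\begin{proof}
\emph{Step 1} (\emph{starting the sliding}). For $a=(s,\xi)$, write $U^a(t,x)=U(t+s,x+\xi)$. Let $H=\{(s,\xi)\mid\xi<cs\}$. Put $\mathbf e=(\operatorname{sign}c,0)$ if $c\ne0$, and $\mathbf e=(0,-1)$ if $c=0$. Then $\mathbf e\in H$, and $U$ is uniformly continuous in the direction $\mathbf e$. Fix $a_0\in\partial H$, and define
\[
\mathcal T=\{\tau>0\mid U^{a_0+\tau\mathbf e}\ge U\text{ on }\R^2\}.
\]
This set is closed in $(0,\infty)$. We first show that it is nonempty.

By (C2), for large $\tau$ each front of $U^{a_0+\tau\mathbf e}$ is far ahead of the corresponding front of $U$, uniformly in $t$. By (C1), wherever $U>U^{a_0+\tau\mathbf e}$, both values are then as close as we wish to a single platform.

In the pulled case we must exclude the platform $0$. By \eqref{rat} and (C3), for each compact subset of $H$ there is $\kappa>0$ such that $U^a\ge\min\{U,\kappa\}$ for all $a$ in that subset. This inequality is preserved when shifts are added. Applying it to $a_0+\mathbf e$ and to the segment $[1,2]\mathbf e$, we obtain it for $a=a_0+\tau\mathbf e$ and all $\tau\ge2$, with one $\kappa$. This excludes the platform $0$. Thus $\mathcal T\ne\emptyset$ by Lemma \ref{max}.

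\emph{Step 2} (\emph{openness}). Let $\tau\in\mathcal T$, $a=(s,\xi)=a_0+\tau\mathbf e$ and $W=U^a-U\ge0$. Let $\Omega_R=\{(t,x)\mid\min_i|x-X^i(t)|\le R\}$. We claim that $\inf_{\Omega_R}W>0$ for every $R$.

Otherwise $W(t_n,x_n)\to0$ with $|x_n-X^i(t_n)|\le R$ for some $i$. By Lemma \ref{comp}(iii) and \eqref{P}, $W(t_n-T,x_n+\cdot)\to0$ in $L^1_{\rm loc}$ for every $T>0$. Summing, for any positive integer $j$ and $T>j|s|$ we get
\begin{equation}\label{tel}
(U^{ja}-U)(t_n-T,x_n+\cdot)\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
But for a large fixed $j$, (C2) shows that the $i$th front of $U^{ja}$ is far ahead of that of $U$. By (C1), the function in \eqref{tel} then exceeds $(r_i-r_{i-1})/2$ on a unit interval at bounded distance from $0$. This proves the claim.

Take $R$ large, and let $\tau'$ be close to $\tau$. By the claim, $U^{a_0+\tau'\mathbf e}\ge U$ on $\Omega_R$. Outside $\Omega_R$, both values are within $\eta_*$ of a single platform. In the pulled case the inequality also holds for $x\ge X^1(t)+R$, by \eqref{rat}. Lemma \ref{max} gives $\tau'\in\mathcal T$.

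Hence $\mathcal T=(0,\infty)$, and so $U^a\ge U$ for all $a\in\overline H$. Since $\partial H=-\partial H$, equality holds on $\partial H$. Thus $U=\Phi(x-ct)$, where $\Phi$ is a wave from $r_l$ to $r_0$.

\emph{Step 3} (\emph{identification}). Let $\phi$ be the wave of the terrace from $r_l$ to $r_{l-1}$, and put $\phi^y=\phi(\cdot-y)$.

Suppose first that $\phi$ is not pulled. For large $y$, wherever $\Phi>\phi^y$, both values are near $r_l$ or both are near $r_{l-1}$. So $\Phi\le\phi^y$ by Lemma \ref{max}. Whenever $\Phi\le\phi^y$ and $\Phi\not\equiv\phi^y$, the inequality is strict by Lemma \ref{comp}(iii). It then persists on a large compact interval when $y$ decreases slightly, and on all of $\R$ by Lemma \ref{max}. It cannot hold for all $y$, since $\Phi(-\infty)>r_{l-1}$. Therefore $\Phi=\phi^y$ for some $y$, and in particular $l=1$.

If $\phi$ is pulled, then $l=1$, and by Lemma \ref{ratio} the ratio $\Phi/\phi$ has a limit $\omega\in[0,\infty]$ at $+\infty$. Exchanging the two waves if necessary, assume $\omega<\infty$. As long as $e^{\lambda^*y}>\omega$, we have $\Phi<\phi^y$ on a right half-line, which can be kept fixed when $y$ increases or slightly decreases. So the same sliding gives $\Phi\le\phi^y$ for all such $y$. This forces $\omega>0$, and $\Phi\le\phi^{y_0}$ with $e^{\lambda^*y_0}=\omega$. Exchanging the waves gives the opposite inequality.
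\end{proof}

The following theorem is the main result of the paper.

\begin{theorem}[Convergence to the terrace]\label{conv}
Suppose that {\rm(H)}, {\rm(K1)} and {\rm(K2)} hold, and let $u$ be a step-like solution of \eqref{main}. Let $\phi$ be a wave of the terrace, of speed $c$ from $q$ to $p$. Assume that
\begin{equation}\label{reg}
u_0\text{ is nonincreasing and }c\ne0,\qquad\text{or}\qquad f'<1\text{ on }[0,1].
\end{equation}
Normalize $\phi(0)=(p+q)/2$ and put $X=X_{(p+q)/2}$. Then $X(t)/t\to c$ and
\begin{equation}\label{loc}
u(t+s,X(t)+x)\to\phi(x-cs)\quad\text{as }t\to+\infty,
\end{equation}
locally uniformly in $(s,x)\in\R^2$.

Suppose in addition that the terrace is finite and fills $[0,1]$, as it does under {\rm(F)}, and that \eqref{reg} holds for each of its waves. Number these waves from the bottom, and let $X^i$ be the positions of their middle levels in $u$. Then \eqref{unif} holds, and $X^i(t)-X^{i+1}(t)\to+\infty$.
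\end{theorem}

\begin{proof}
By reflection we may assume $c\ge m$. Let $u_0$ be nonincreasing. By Lemma \ref{clus} and Proposition \ref{rigid}, every limit of the left side of \eqref{loc} is a translate of $\phi(x-cs)$. The normalization fixes the translate, since $\phi$ is strictly decreasing. Monotonicity and the continuity of $\phi$ make the convergence locally uniform.

A general step-like solution lies between two translates of $Q_t\one_{x<0}$. If $f'<1$, then \eqref{equi} gives locally uniform compactness of its large-time translates. By the monotone case, each limit lies between two translates of $\phi(x-cs)$. It is therefore a cluster, and Proposition \ref{rigid} again gives \eqref{loc}.

Since each local limit takes values only between the ends of one wave, the distances between consecutive fronts tend to infinity. Away from the fronts, the two monotone bounds are uniformly close to the platforms. Together with \eqref{loc}, this proves \eqref{unif}.
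\end{proof}

\section{Case studies}

In this section we describe the terrace in two situations where more can be read from $k$ and $f$.

\subsection{Monostable and ignition reactions}
Here the terrace consists of one wave. The result does not depend on whether its speed is linearly determined, and it includes the borderline between linear and nonlinear selection.

\begin{corollary}
Suppose that $f=0$ on $[0,\theta_0]$ and $f>0$ on $(\theta_0,1)$, for some $\theta_0\in[0,1)$. Then the terrace is a single wave $\phi$ from $1$ to $0$, and its speed $c^*>m$ is the least speed of such a wave. If \eqref{reg} holds and $\phi(0)=1/2$, then
\[
\sup_{x\in\R}\big|u(t,x)-\phi(x-X_{1/2}(t))\big|\to0\quad\text{as }t\to+\infty.
\]
In particular, this holds for all nonincreasing step-like data if $m\ge0$, or if $f'(0)>0$ and $c_r^*>0$.
\end{corollary}

\begin{proof}
By Lemma \ref{wave}(ii), every wave has speed greater than $m$ and upper end $1$. Hence $q_*=1$ and $p_*\in\{0,1\}$. If $p_*=0$, then Lemma \ref{exist}(ii) with $\theta\in(\theta_0,1)$ would give a wave of speed $m$. So $p_*=1$. Levels near $1$ are $c^*$-persistent, which excludes slower waves by comparison. If $f'(0)>0$, then $c^*\ge c_r^*$ by Lemma \ref{lin}(ii). The rest follows from Theorem \ref{conv}.
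\end{proof}

By the sign criterion of \cite{XLR}, the condition $c_r^*>0$ is equivalent to $E(k)+f'(0)>0$, where $E(k)=\operatorname{sign}(m)(1-\inf M)$ is the asymmetry level introduced there.

\subsection{Symmetric kernels}
If $k$ is even, then $m=0$. So $p_*$ and $q_*$ separate the advancing levels from the retreating ones. They can be computed from $F(s)=\int_0^sf$.

\begin{corollary}
Suppose that $k$ is even and $f'<1$. Then $p_*$ and $q_*$ are the smallest and the largest maximum points of $F$ on $[0,1]$. If $F$ has a unique maximum point, then every level $\theta$ with $f(\theta)\ne0$ belongs to a wave of the terrace, and \eqref{loc} holds for that wave and every step-like solution. Condition {\rm(F)} is not needed.
\end{corollary}

\begin{proof}
Let $\phi$ be a wave of speed $c$ from $q$ to $p$. Put $d\mu=-\phi'dx$ and $\bar K(y)=\int_y^\infty k$. Then
\[
(\phi-k*\phi)(z)=\int\operatorname{sign}(y-z)\,\bar K(|y-z|)\,d\mu(y).
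\]
Integrating the wave equation against $\mu$ over $(-\infty,x)$ gives
\[
F(q)-F(\phi(x))=c\int_{-\infty}^x\phi'^2+\iint_{z<x<y}\bar K(y-z)\,d\mu(y)\,d\mu(z).
\]
The double integral is positive and tends to $0$ as $x\to+\infty$. Thus $c>0$ implies $F<F(q)$ on $[p,q)$, and $c=0$ implies $F<F(q)=F(p)$ on $(p,q)$. It follows that $F<F(p_*)$ on $[0,p_*)$. By reflection, $F<F(q_*)$ on $(q_*,1]$.

Suppose that $F>F(p_*)$ somewhere in $[p_*,q_*]$. The running maximum of $F$ is then Lipschitz and nonconstant on this interval. So there is $\theta\in(p_*,q_*)$ with $f(\theta)>0$ and $F\le F(\theta)$ on $[p_*,\theta]$. Lemma \ref{exist}(ii) gives a stationary wave through $\theta$ with lower end $p\in[p_*,\theta)$. Then $F(p)>F(\theta)$, a contradiction.

Hence $F\le F(p_*)$ on $[p_*,q_*]$, and similarly $F\le F(q_*)$ there. This identifies $p_*$ and $q_*$. The last assertion follows from Theorems \ref{terrace} and \ref{conv}.
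\end{proof}

\begin{thebibliography}{99}

\bibitem{AiS} E. A\"{\i}d\'ekon, Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof, Period. Math. Hungar. 61 (2010), 43--54.

\bibitem{AS} M. Avery, A. Scheel, Universal selection of pulled fronts, Commun. Amer. Math. Soc. 2 (2022), 172--231.

\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren, X. Wang, Traveling waves in a convolution model for phase transitions, Arch. Ration. Mech. Anal. 138 (1997), 105--136.

\bibitem{BH} H. Berestycki, F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012), 592--648.

\bibitem{BFRZ} C. Besse, G. Faye, J.-M. Roquejoffre, M. Zhang, The logarithmic Bramson correction for Fisher-KPP equations on the lattice $\mathbb Z$, Trans. Amer. Math. Soc. 376 (2023); arXiv:2206.04358.

\bibitem{CC} J. Carr, A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, Proc. Amer. Math. Soc. 132 (2004), 2433--2439.

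\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, Adv. Differential Equations 2 (1997), 125--160.

\bibitem{CDM} J. Coville, J. D\'avila, S. Mart\'inez, Nonlocal anisotropic dispersal with monostable nonlinearity, J. Differential Equations 244 (2008), 3080--3118.

\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, Trans. Amer. Math. Soc. 366 (2014), 5541--5566.

\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{GR} T. Giletti, L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, Math. Ann. 378 (2020), 1555--1611.

\bibitem{Gra} C. Graham, The Bramson correction for integro-differential Fisher-KPP equations, Commun. Math. Sci. 20 (2022); arXiv:2005.04524.

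\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky, N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou A 1 (1937), 1--25.

\bibitem{Pol} P. Pol\'a\v cik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$, Mem. Amer. Math. Soc. 264 (2020), no. 1278.

\bibitem{Roq} J.-M. Roquejoffre, The Dynamics of Front Propagation in Nonlocal Reaction-Diffusion Equations, Springer, 2024.

\bibitem{Rothe} F. Rothe, Convergence to pushed fronts, Rocky Mountain J. Math. 11 (1981), 617--633.

\bibitem{Stone} C. Stone, On local and ratio limit theorems, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol. II, Part 2 (1967), 217--224.

\bibitem{Wei} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.

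\bibitem{XLR} W.-B. Xu, W.-T. Li, S. Ruan, Spatial propagation in nonlocal dispersal Fisher-KPP equations, J. Funct. Anal. 280 (2021), 108957.

\bibitem{Yag} H. Yagisita, Existence and nonexistence of traveling waves for a nonlocal monostable equation, Publ. Res. Inst. Math. Sci. 45 (2009), 925--953.

\bibitem{Zla} A. Zlato\v s, Generalized traveling waves in disordered media: existence, uniqueness, and stability, Arch. Ration. Mech. Anal. 208 (2013), 447--480.

\end{thebibliography}

\end{document}
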